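\documentclass[a4paper,english]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{constr}{Construction}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\I}{\mathcal{I}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\dist}{dist}

\title{A Kernelization Lower Bound for Length-Bounded Cuts\\ without Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
\textsc{Length-Bounded Edge-Cut} asks whether $k$ edge deletions suffice to put two given vertices at distance at least~$\ell$. Fluschnik, Hermelin, Nichterlein, and Niedermeier used a fractal instance selector to show that the problem has no kernel of size polynomial in $k$, $\ell$, and the treewidth, unless $\NP\subseteq\coNP/\poly$. We derive their theorem from one elementary lemma: the OR of $m$ instances can be expressed by placing them in series, with budget $2k+1$ and distance bound $\ell+2(m-1)$. Applying this lemma for a constant number of rounds gives the result. The same argument covers planar graphs and directed acyclic graphs.
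\end{abstract}

\section{Introduction}

The usual way to exclude a polynomial kernel is to encode the logical OR of many instances of an NP-hard problem in one instance with a small parameter~\cite{BDFH,FS,BJK}. This can be delicate when several parameters must stay small at once, as in the following problem.

\begin{quote}
\textsc{Length-Bounded Edge-Cut} (LBEC)\\
\textbf{Input:} A graph $G$, distinct vertices $s$ and $t$, and integers $k,\ell\ge0$.\\
\textbf{Question:} Does some set $F$ of at most $k$ edges satisfy $\dist_{G-F}(s,t)\ge\ell$?
\end{quote}

Golovach and Thilikos~\cite{GT} showed that LBEC is fixed-parameter tractable for $(k,\ell)$ and asked whether it has a polynomial kernel. Dvo\v{r}\'ak and Knop~\cite{DK} excluded one for $\ell$ combined with the pathwidth. Fluschnik, Hermelin, Nichterlein, and Niedermeier~\cite[Theorem~1]{FHNN} answered the original question negatively, even when the treewidth~$\omega$ is added to the parameter.

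Their proof, the only one we know of, attaches $p$ instances to a weighted graph of depth $\log p$ called the T-fractal. It determines the minimum cuts of this graph by Menger's theorem and planar duality, and establishes two distance estimates by induction~\cite[Lemmas~1--4]{FHNN}. A further reduction removes the weights. The fractal was introduced because the familiar \emph{serial composition} (see, e.g.,~\cite{CKPPW,FKNS}), which glues the instances end to end, makes $\ell$ grow linearly in their number.

\subparagraph*{Our contributions.}
We show that serial composition suffices if it is applied to its own output. One step combines $m$ instances and changes the parameters by
\[
(k,\ \ell,\ \omega)\quad\longmapsto\quad(2k+1,\ \ \ell+2(m-1),\ \ \omega+2).
\]
So $d$ rounds combine $m^d$ instances, while for constant $d$ the parameters remain linear in~$m$. A kernel whose size is a polynomial of degree $d-1$ would then have fewer bits than there are instances, which implies $\NP\subseteq\coNP/\poly$.

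Each round treats its inputs as black boxes. There is thus no selector graph whose cuts and distances need to be analyzed, and all graphs are simple and unweighted from the start. The whole proof consists of Lemma~\ref{lem:chain} and the parameter count in Theorem~\ref{thm:main}. Section~\ref{sec:variants}, which the main theorem does not need, recovers the other results of~\cite{FHNN} on edge deletion for LBEC.

The construction is a relative of the T-fractal. For $m=2$, our rounds build that graph without its base edge, with deletion costs that double from level to level. At depth $\log p$ doubling is too expensive, and Fluschnik et al.\ use equal costs on all levels and analyze the levels together. We instead take $m$ large and the depth constant. Our parameter then depends on $p^{1/d}$ rather than $\log p$, which makes no difference to the theorem. That such a dependence yields lower bounds is due to Dell and van Melkebeek~\cite{DvM}; see also~\cite{HW,Kratsch,BJK}.

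\section{Preliminaries}

\subparagraph*{Graph Theory.}
Graphs are simple and, outside Section~\ref{sec:variants}, undirected. The distance between disconnected vertices is infinite. We write $\omega(G)$ for the treewidth of $G$, and $[m]$ for $\{1,\dots,m\}$.

An instance $(G,s,t,k,\ell)$ is \emph{proper} if $s$ and $t$ are non-adjacent and $\ell\ge3$. LBEC is NP-hard~\cite{BKS,Baier}. Since $k$ can be capped at $|E(G)|$ and $\ell$ at $|V(G)|$, we encode both in unary. The problem stays NP-hard on proper instances: the case $\ell\le1$ is trivial, and otherwise we subdivide every edge once and double~$\ell$.

\subparagraph*{Parameterized Complexity.}
A \emph{kernel} of size $h$ is a polynomial-time algorithm that maps an instance with parameter $\kappa$ to an equivalent instance of at most $h(\kappa)$ bits. A \emph{compression} may instead output an instance of any fixed language. The parameter of LBEC$(k,\ell,\omega)$ is $\kappa=k+\ell+\omega$. We let the input include a tree decomposition of width~$\omega$. This only strengthens the lower bound, as an algorithm may ignore the decomposition.

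An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and the strings of length at most $n$ fall into $n^{O(1)}$ classes.

\begin{definition}[\cite{BJK}]
Fix a language $L$, a polynomial equivalence relation, and a parameterized problem~$P$. An \emph{OR-cross-composition of cost $f$} from $L$ into $P$ is a polynomial-time algorithm that receives $p$ equivalent strings of maximum length $n$ and outputs an instance of $P$ with parameter $O(f(p)\cdot n^{O(1)})$. The output is a yes-instance if and only if some input belongs to~$L$.
\end{definition}

We use the following standard criterion. Remark~\ref{rem:count} recalls its short proof for the case we need.

\begin{proposition}[{\cite[Theorem~6 with $\epsilon=1$]{BJK}}]\label{prop:bjk}
Let $d\ge2$ be an integer. If an NP-hard language has an OR-cross-composition of cost $p^{1/d}$ into $P$, and $P$ has a kernel or compression of size $O(\kappa^{d-1})$, then $\NP\subseteq\coNP/\poly$.
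\end{proposition}

\section{The Chaining Technique}

We give every instance a shortcut that takes $k+1$ deletions to destroy. A budget of $2k+1$ pays for destroying one shortcut and leaves $k$ deletions for the instance behind it.

\begin{constr}\label{con:chain}
Let $\I_i=(G_i,s_i,t_i,k,\ell)$, $i\in[m]$, be proper instances on disjoint vertex sets.
\begin{enumerate}
\item[(i)] Obtain $H_i$ from $G_i$ by adding $k+1$ paths of length two from $s_i$ to $t_i$, each with its own new middle vertex. Call the set $B_i$ of new edges the $i$th \emph{bundle}.
\item[(ii)] Obtain $G$ from $H_1,\dots,H_m$ by identifying $t_i$ with $s_{i+1}$ for all $i<m$ (see Figure~\ref{fig:chain}).
\item[(iii)] Output $\I=(G,\ s_1,\ t_m,\ 2k+1,\ \ell+2(m-1))$.
\end{enumerate}
\end{constr}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \i in {1,2,3}{
  \begin{scope}[shift={(3*\i,0)}]
    \draw[dashed] (1.5,0) ellipse (1.5 and 0.3);
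    \node at (1.5,0) {$G_{\i}$};
    \foreach \h in {1.0,1.3,1.6}{
      \draw (0,0)--(1.5,\h)--(3,0);
      \fill (1.5,\h) circle (1.4pt);
    }
    \node at (1.5,1.9) {$B_{\i}$};
    \fill (0,0) circle (2pt);
    \fill (3,0) circle (2pt);
  \end{scope}
}
\node[left] at (3,0) {$s_1$};
\node[right] at (12,0) {$t_3$};
\end{tikzpicture}
\caption{Construction~\ref{con:chain} for $m=3$ and $k=2$.}
\label{fig:chain}
\end{figure}

\begin{lemma}\label{lem:chain}
The instance $\I$ is proper, and it is a yes-instance if and only if some $\I_i$ is. Moreover, $\omega(G)\le2+\max_i\omega(G_i)$.
\end{lemma}

\begin{proof}
The graphs $H_i$ are joined in series, so for every edge set $F$,
\begin{equation}\label{eq:sum}
\dist_{G-F}(s_1,t_m)=\sum_{i=1}^m\dist_{H_i-F}(s_i,t_i).
\end{equation}
Every term is at least two, because $s_i$ and $t_i$ are non-adjacent. In particular, $\I$ is proper. The $i$th term is exactly two whenever $|F\cap B_i|\le k$, because then a path of the bundle survives.

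``$\Leftarrow$'': Take a solution of $\I_i$ together with one edge from each path of $B_i$. These are at most $2k+1$ edges. Deleting them makes the $i$th term at least $\ell$, and hence the sum at least $\ell+2(m-1)$.

``$\Rightarrow$'': Let $F$ be a solution of $\I$. Since $\ell+2(m-1)>2m$, some term of~\eqref{eq:sum}, say the $i$th, exceeds two. Then $|F\cap B_i|\ge k+1$, so at most $k$ edges of $F$ lie outside $B_i$. Hence all other terms equal two, and the $i$th term is at least~$\ell$. As $G_i$ is a subgraph of $H_i$, the at most $k$ edges of $F$ in $G_i$ solve~$\I_i$.

\emph{Treewidth}: Take a tree decomposition of $G_i$, attach a singleton bag for each new vertex, and add $s_i$ and $t_i$ to all bags. This decomposes $H_i$ and raises the width by at most two. For each $i<m$, join a bag of $H_i$ to a bag of $H_{i+1}$. The result is a tree decomposition of~$G$.
\end{proof}

\section{Applications to Length-Bounded Edge-Cut}

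\subsection{General Graphs}

\begin{theorem}\label{thm:main}
If \textup{LBEC}$(k,\ell,\omega)$ has a polynomial kernel, or even a polynomial compression, then $\NP\subseteq\coNP/\poly$.
\end{theorem}

\begin{proof}
Fix an integer $d\ge2$ such that the compression has size $O(\kappa^{d-1})$. By Proposition~\ref{prop:bjk}, it suffices to give an OR-cross-composition of cost $p^{1/d}$ from LBEC on proper instances. Put two proper instances in the same class if they agree in $k$ and in $\ell$. All remaining strings form one more class, for which we output a fixed no-instance. This equivalence relation is polynomial.

\emph{Construction}: We are given $p$ proper instances of length at most $n$ with common values $k$ and $\ell$. Let $m=\lceil p^{1/d}\rceil$, and add copies of one instance until there are $m^d\le2^dp$ of them. Now perform $d$ rounds. In each round, split the current instances into groups of $m$ and apply Construction~\ref{con:chain} to every group.

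\emph{Correctness}: By Lemma~\ref{lem:chain}, each round preserves the OR of the answers. After round $j$ there are $m^{d-j}$ proper instances, all with budget $2^j(k+1)-1$ and distance bound $\ell+2j(m-1)$. Starting from one-bag decompositions, we also obtain tree decompositions of width at most $n+2j$. A round adds at most $2^d(k+1)m^d$ paths of length two, so the running time is polynomial. Since $k,\ell\le n$ and $d$ is constant, the single instance left after round $d$ has parameter at most
\[
2^d(k+1)+\bigl(\ell+2d(m-1)\bigr)+(n+2d)=O\bigl(n+p^{1/d}\bigr).\qedhere
\]
\end{proof}

A kernel polynomial in $k+\ell$ is also polynomial in $k+\ell+\omega$, so Theorem~\ref{thm:main} includes the answer to the question of Golovach and Thilikos.

\begin{remark}\label{rem:count}
Proposition~\ref{prop:bjk} rests on the same counting argument of Fortnow and Santhanam~\cite{FS} as the criterion used in~\cite{FHNN}. In our case it runs as follows.

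Fix a large $n$ and values $k,\ell\le n$. Let $S$ be the set of proper instances of at most $n$ bits with these values, and put $p=n^d$. Composing and then compressing maps each tuple in $S^p$ to $O(n^{d-1})$ bits, so there are at most $2^p$ outputs. Say that an output \emph{covers} every entry of every tuple mapped to it. An output with answer no covers only no-instances. For any nonempty set $U\subseteq S$ of no-instances, some output is the image of at least $(|U|/2)^p$ tuples in $U^p$. This output has answer no and covers at least half of~$U$. As $|S|<2^{n+1}$, at most $n+1$ such outputs cover all no-instances in~$S$. Given these outputs for all $k,\ell\le n$ as advice, one certifies a no-instance by a tuple that contains it and is mapped to one of them. Thus an NP-hard language lies in $\coNP/\poly$.
\end{remark}

\subsection{Planar and Directed Graphs}\label{sec:variants}

Call an instance \emph{plane} if its graph can be drawn without crossings with $s$ and $t$ on the outer face. Call a directed instance \emph{acyclic} if it has no directed cycle and no arc enters~$s$. Treewidth refers to the underlying undirected graph.

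To extend Theorem~\ref{thm:main}, we need NP-hardness for these instances. Up to the choice of lengths, the reduction below is that of Fluschnik et al., who adapted it from Bar-Noy, Khuller, and Schieber~\cite{BKS}. We shorten its verification with a potential function.

\begin{lemma}[{\cite[Theorem~3]{FHNN}}]\label{lem:planar}
\textup{LBEC} is NP-hard on proper plane undirected instances and on proper plane acyclic instances.
\end{lemma}

\begin{proof}
\textsc{Vertex Cover} is NP-hard on planar graphs of maximum degree three~\cite{Mohar}. Such a graph $X$ has a two-page book embedding, computable in polynomial time~\cite{Heath}. That is, we may assume that $V(X)=[n]$ and that $E(X)$ is split into two \emph{pages}, neither of which contains edges $\{i,j\}$ and $\{i',j'\}$ with $i<i'<j<j'$. Let $n\ge2$, and let $r\le n$ be the requested cover size.

\emph{Construction}: Set $M=2n+1$, $k=2r$, and $\ell=Mn+r$. A \emph{link} of length $a$ consists of $k+1$ internally disjoint paths of length $a$ with common ends; one of them survives any $k$ deletions. Take vertices $s=z_0,z_1,\dots,z_n=t$ and add:
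\begin{itemize}
\item for each $i\in[n]$, a link of length $M+1$ from $z_{i-1}$ to $z_i$;
\item for each $i\in[n]$ and each page, a new edge $x_iy_i$ and links of length $n$ from $z_{i-1}$ to $x_i$ and from $y_i$ to $z_i$ (we suppress the page in the notation);
\item for each $\{i,j\}\in E(X)$ with $i<j$, a link of length $M(j-i)-2$ from $y_i$ to $x_j$ on the page of that edge.
\end{itemize}
Drawing the $z_i$ on a line, with one page on either side, shows that this proper instance is plane. Orienting all edges from left to right makes it acyclic. The following argument applies to both versions.

\emph{Correctness}: Let $F$ be a solution, and let $C$ be the set of those $i$ for which $F$ contains both edges $x_iy_i$. Then $|C|\le r$. After the deletion, one can go from $z_{i-1}$ to $z_i$ in $M$ steps if $i\notin C$, and in $M+1$ steps otherwise. If $C$ missed an edge $\{i,j\}$ with $i<j$, then its link would give a path of length $M(j-i+1)-1$ from $z_{i-1}$ to $z_j$. The distance from $s$ to $t$ would be at most $Mn+r-1<\ell$. So $C$ is a vertex cover.

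Conversely, let $C$ be a vertex cover of size exactly $r$, and delete both edges $x_iy_i$ for all $i\in C$. Define $\varphi(z_i)=Mi+|C\cap[i]|$ and, on both pages,
\[
\bigl(\varphi(x_i),\varphi(y_i)\bigr)=
\begin{cases}
\bigl(\varphi(z_{i-1}),\ \varphi(z_i)\bigr)&\text{if }i\in C,\\
\bigl(\varphi(z_{i-1})+n,\ \varphi(z_i)-n\bigr)&\text{if }i\notin C.
\end{cases}
\]
Across each remaining edge $x_iy_i$, the value of $\varphi$ changes by one. Across each link it changes by at most the length of the link. This is immediate for the first two kinds of links. For the third kind, $C$ contains $i$ or $j$, and $j-i-1\le n-2$, so
\[
0\le\varphi(x_j)-\varphi(y_i)\le(M+1)(j-i-1)+n\le M(j-i)-2.
\]
Hence every remaining $s$-$t$ path has length at least $\varphi(t)-\varphi(s)=\ell$.
\end{proof}

\begin{theorem}\label{thm:variants}
Theorem~\ref{thm:main} also holds for planar undirected graphs and for planar directed acyclic graphs, and hence for all directed acyclic graphs.
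\end{theorem}

\begin{proof}
In the directed case, orient the paths of $B_i$ from $s_i$ to $t_i$; the proof of Lemma~\ref{lem:chain} is unchanged. Construction~\ref{con:chain} preserves acyclic instances, since no arc of $H_i$ enters $s_i$ and gluing in series creates no cycle. It also preserves plane instances: draw each bundle in the outer face of $G_i$, which keeps $s_i$ and $t_i$ on the outer face, and place the graphs $H_i$ side by side. Now run the proof of Theorem~\ref{thm:main} on the instances of Lemma~\ref{lem:planar}.
\end{proof}

\section{Conclusion}

Serial composition works for LBEC because the number of instances enters the parameter additively, while the old parameter is only multiplied by a constant. Any constant number of rounds is therefore affordable.

\subparagraph*{A Weaker Assumption.}
A recent preprint of Fomin and Golovach~\cite[Theorem~4]{FG} strengthens the conclusion of Proposition~\ref{prop:bjk} to $\NP=\coNP$ for deterministic compositions and compressions. Our compositions are deterministic, so their result carries over to Theorems~\ref{thm:main} and~\ref{thm:variants}.

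\subparagraph*{Outlook.}
Fluschnik et al.\ also apply their fractal to a diameter problem and a cycle transversal problem, and they sketch vertex-deletion variants. We have not treated these here. It may be worth revisiting other problems for which a serial composition was discarded because one parameter grew with the number of instances.

\begin{thebibliography}{99}
\small

\bibitem{Baier}
G.~Baier, T.~Erlebach, A.~Hall, E.~K\"ohler, P.~Kolman, O.~Pangr\'ac, H.~Schilling, and M.~Skutella.
Length-bounded cuts and flows.
\emph{ACM Trans. Algorithms} 7(1), 2010.

\bibitem{BKS}
A.~Bar-Noy, S.~Khuller, and B.~Schieber.
The complexity of finding most vital arcs and nodes.
Technical Report CS-TR-3539, University of Maryland, 1995.

\bibitem{BDFH}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows, and D.~Hermelin.
On problems without polynomial kernels.
\emph{J. Comput. Syst. Sci.} 75(8):423--434, 2009.

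\bibitem{BJK}
H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch.
Kernelization lower bounds by cross-composition.
\emph{SIAM J. Discrete Math.} 28(1):277--305, 2014. Numbering as in arXiv:1206.5941.

\bibitem{CKPPW}
M.~Cygan, S.~Kratsch, M.~Pilipczuk, M.~Pilipczuk, and M.~Wahlstr\"om.
Clique cover and graph separation: New incompressibility results.
\emph{ACM Trans. Comput. Theory} 6(2), 2014.

\bibitem{DvM}
H.~Dell and D.~van Melkebeek.
Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses.
\emph{J. ACM} 61(4), 2014.

\bibitem{DK}
P.~Dvo\v{r}\'ak and D.~Knop.
Parameterized complexity of length-bounded cuts and multicuts.
\emph{Algorithmica} 80, 2018. arXiv:1511.02801.

\bibitem{FHNN}
T.~Fluschnik, D.~Hermelin, A.~Nichterlein, and R.~Niedermeier.
Fractals for kernelization lower bounds.
arXiv:1512.00333. Extended abstract in \emph{Proc. ICALP 2016}, 25:1--25:14.

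\bibitem{FKNS}
T.~Fluschnik, S.~Kratsch, R.~Niedermeier, and M.~Sorge.
The parameterized complexity of the minimum shared edges problem.
In \emph{Proc. FSTTCS 2015}.

\bibitem{FG}
F.~V. Fomin and P.~A. Golovach.
Kernelization lower bounds under $\NP\ne\coNP$.
arXiv:2612.25558, 2026.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. Syst. Sci.} 77(1):91--106, 2011.

\bibitem{GT}
P.~A. Golovach and D.~M. Thilikos.
Paths of bounded length and their cuts: Parameterized complexity and algorithms.
\emph{Discrete Optim.} 8(1):72--86, 2011.

\bibitem{Heath}
L.~S. Heath.
\emph{Algorithms for Embedding Graphs in Books}.
PhD thesis, University of North Carolina at Chapel Hill, 1985.

\bibitem{HW}
D.~Hermelin and X.~Wu.
Weak compositions and their applications to polynomial lower bounds for kernelization.
In \emph{Proc. SODA 2012}.

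\bibitem{Kratsch}
S.~Kratsch.
Co-nondeterminism in compositions: A kernelization lower bound for a Ramsey-type problem.
In \emph{Proc. SODA 2012}. arXiv:1107.3704.

\bibitem{Mohar}
B.~Mohar.
Face covers and the genus problem for apex graphs.
\emph{J. Combin. Theory Ser. B} 82(1):102--117, 2001.

\end{thebibliography}
\end{document}
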